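# Scaling Laws for the Energy Cycle of a Minimal Model of the Atmosphere with Weak Stochastic Advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vissio and Lucarini extended the Lorenz '96 model with a temperature field, and found numerically that its energies follow power laws at strong forcing. We derive such laws rigorously when the advecting velocities carry an energy-conserving noise of arbitrarily small relative strength. For mechanical forcing $F$ and thermal forcing $G$, the root mean square velocity $u$ is of order $F^{2/3}+G^{1/2}$, and the root mean square temperature is of order $u^{1/2}+Gu^{-1/2}$. The bounds are two-sided, hold for every ratio of the forcings, and are uniform in the number of gridpoints. They recover the measured exponents $4/3$, $1$ and $3/2$, give $2/3$ where $0.71$ was fitted, and locate the crossovers between the regimes. They also show that the efficiency of the energy cycle tends to zero. No mixing hypothesis is made on the deterministic flow. The noise-free case remains open.

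## 1 Introduction

The atmosphere stores energy in potential and kinetic form, and its circulation is maintained by conversion between the two [1]. A basic question about any such system is how the two reservoirs grow with the forcing. Energy conservation does not answer it, because the power absorbed from the forcing depends on correlations that the flow itself creates.

The question already arises in the Lorenz '96 (L96) model [2], which has kinetic energy only. Simulations give a mean energy proportional to $F^{4/3}$. Gallavotti and Lucarini [4], who attribute this observation to Lorenz, confirmed it and measured a decorrelation time proportional to $F^{-2/3}$. The two findings agree with a standard linear response estimate: a flow of speed $u$ has memory $1/u$, so its mean is $F/u$ and its energy balance reads $u^2\sim F^2/u$. This estimate is heuristic, and we do not use it.

### 1.1 The Vissio–Lucarini model

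Vissio and Lucarini [3] placed a velocity $X_k$ and a temperature $\theta_k$ at each of $N$ points on a ring. In units where the damping rate is one, their equations are

$$
\begin{aligned}
\dot X_k&=X_{k-1}(X_{k+1}-X_{k-2})-\alpha\theta_k-X_k+F,\\
\dot\theta_k&=X_{k+1}\theta_{k+2}-X_{k-1}\theta_{k-2}+\alpha X_k-\theta_k+G.
\end{aligned}\tag{1}
$$

The energies are $K=\frac12\sum X_k^2$, $P=\frac12\sum\theta_k^2$ and $E=K+P$. Set $\Xi=\sum X_k$ and $\Theta=\sum\theta_k$. The conversion from potential to kinetic energy is $\mathcal C=-\alpha\sum X_k\theta_k$. The efficiency is $\eta=\bar{\mathcal C}/(2\bar E)$, where a bar denotes a steady-state mean.

The simulations in [3] gave the following laws at strong forcing:

1. for $G=0$: $\bar K\propto F^{1.33}$ and $\bar P\propto F^{0.71}$;
2. for $F=G$: $\bar K,\bar P\propto F^{1.33}$;
3. for $F=0$: $\bar K\propto G^{1.00}$ and $\bar P\propto G^{1.50}$.

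In each case $\eta\to0$. That paper leaves open the origin of the exponent $1.33$, and the reason why the kinetic channel prevails when $F=G$.

These laws cannot hold for all solutions of (1), since the uniform fixed point has energy $N(F^2+G^2)/(2+2\alpha^2)$. Any theorem must therefore select a statistical state.

### 1.2 This Paper

We select the state by adding noise to the advecting velocities, in the spirit of the transport noise of Kraichnan [5] and Holm [6]. The noise conserves $K$ and $P$ separately, so the energy budget of (1) is unchanged. Its strength relative to advection is a number $\kappa>0$, which can be as small as desired. We then determine the orders of $\bar K$ and $\bar P$ for all strong forcings, uniformly in $N$.

We know of no earlier proof of these laws. The closest rigorous work on L96 addresses other questions, at fixed $N$. Bedrossian, Blumenthal and Punshon-Smith [7] proved that the top Lyapunov exponent is positive under additive noise and weak damping. Agazzi, Mattingly and Melikechi [8] split the advection into rotations and proved ergodicity of the randomly split conservative model.

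We use the rotations of [8], and an identity between Fisher information and volume contraction of the kind used in [7]. Bounding currents by entropy production is a standard method for lattice systems with noise [9,10], and it gives our upper bounds. The main new step is the lower bounds. They come from bounded observables, which allow us to control the nonlinear terms using second moments only.

Section 2 defines the stochastic model and derives its balance relations. Section 3 states and proves the main theorem and compares it with the simulations. Section 4 describes what remains open. Appendix A proves that steady states have smooth densities.

## 2 Model Formulation and Properties

Throughout, $N\ge5$, $\alpha>0$, $F,G\ge0$ and $F+G>0$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$.

### 2.1 Mechanics

Define the rotations and the linear drift

$$
R_k=X_{k+1}\partial_{X_k}-X_k\partial_{X_{k+1}},\qquad
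S_k=\theta_{k+1}\partial_{\theta_{k-1}}-\theta_{k-1}\partial_{\theta_{k+1}},
$$

$$
D=\sum_k\big[(F-\alpha\theta_k-X_k)\partial_{X_k}+(G+\alpha X_k-\theta_k)\partial_{\theta_k}\big].
$$

The vector field of (1) is $V=\sum_k(X_{k-1}R_k+X_kS_k)+D$, and its divergence is $-2N$.

Add an independent Stratonovich white noise $\sqrt{2\nu_k}\,\dot W$ to each of the $2N$ angular velocities $X_{k-1}$ and $X_k$ in this sum. We take

$$
\nu_k=\kappa\Big(U+\frac{X_{k-1}^2+X_k^2+X_{k+1}^2}{U}\Big),\qquad 0<\kappa\le1,\tag{2}
$$

where the constant $U>0$ is a reference speed. Since $R_k\nu_k=S_k\nu_k=0$, the generator is

$$
\mathcal L=V+\sum_k\nu_k(R_k^2+S_k^2).
$$

Along every trajectory, $\dot E=F\Xi+G\Theta-2E$. The ball $2E\le N(F^2+G^2)$ is therefore invariant and attracting. Stationary probability measures, which we call *steady states*, exist and are supported in this ball.

For a steady state and a family of observables $f_k$, write

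$$
\langle f\rangle=\frac1N\sum_k\mathbb E f_k,\qquad
u^2=\langle X^2\rangle=\frac{2\bar K}N,\qquad
s^2=\langle\theta^2\rangle=\frac{2\bar P}N.
$$

We call a steady state **matched** if $u=U$. The speed in (2) is then set by the flow itself, as in the Kolmogorov–Prandtl closure, so no power of the forcing is prescribed. In a matched state $\langle\nu\rangle=4\kappa u$. During one turnover time $1/u$, advection rotates the variables by angles of order one, and the noise rotates them by angles of order $\sqrt\kappa$.

We use the abbreviations

$$
\delta=(\kappa U)^{-1/2},\qquad \varepsilon=\delta U,\qquad
\ell=\log(2/\kappa),\qquad U_0=C_0(1+\alpha^2)\kappa^{-4},
$$

where $C_0\ge1$ is a large absolute constant. Note that $\delta\varepsilon=1/\kappa$. If $U\ge U_0$, then

$$
1+\alpha^2\le U\le\varepsilon^2,\qquad
\delta,\ \ \alpha\delta,\ \ \ell\delta/\kappa,\ \ \ell^2\delta/\kappa\ \lesssim\ C_0^{-1/2}.\tag{3}
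$$

Terms carrying one of these four small factors can be absorbed by choosing $C_0$ large.

### 2.2 Thermodynamics

The relations $\mathbb E\mathcal LK=\mathbb E\mathcal LP=0$ give the same budgets as in [3]:

$$
u^2=F\langle X\rangle-\alpha\langle X\theta\rangle,\qquad
s^2=G\langle\theta\rangle+\alpha\langle X\theta\rangle.\tag{4}
$$

There is also an entropy budget. The damping contracts phase space at rate $2N$, whatever the forcing, and this limits how far a steady state can be from rotation invariance.

**Lemma 1.** *For every steady state and all smooth $f_k$,*

$$
|\langle R_kf_k\rangle|,\ \ |\langle S_kf_k\rangle|\ \le\ \sqrt2\,\langle f^2/\nu\rangle^{1/2}.\tag{5}
$$

*Proof.* By Appendix A, the state has a smooth, compactly supported density $\rho$. It solves

$$
\sum_k\nu_k(R_k^2+S_k^2)\rho=V\rho-2N\rho .
$$

For $a>0$, let $H(r)=(r+a)\log(1+r/a)-r$. Multiply by $H'(\rho)$ and integrate, using $\int VH(\rho)=2N\int H(\rho)$. This gives

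$$
\sum_k\int\nu_k\frac{(R_k\rho)^2+(S_k\rho)^2}{\rho+a}
=2N\int\big[\rho-a\log(1+\rho/a)\big]\le2N.
$$

Now $\mathbb E R_kf_k=-\int f_kR_k\rho$. Apply Cauchy–Schwarz on the support of $\rho$ and let $a\to0$. The argument for $S_k$ is identical. ∎

The orbits of $R_k$ and $S_k$ are circles. The next lemma says that observables with zero mean on these circles have small expectation.

**Lemma 2.** *Suppose that each smooth $h_k$ has zero mean on every orbit of $R_k$. Let $H_k$ be the maximum of $|h_k|$ on the orbit through the given point. Then $|\langle h\rangle|\lesssim\delta\langle H^2\rangle^{1/2}$. The same holds for $S_k$.*

*Proof.* Let $\phi_t$ be the flow of $R_k$, and put $f_k=\frac1{2\pi}\int_0^{2\pi}t\,h_k\circ\phi_t\,dt$. Then $R_kf_k=h_k$ and $|f_k|\le\pi H_k$. Apply (5), with $\nu_k\ge\kappa U=\delta^{-2}$. ∎

We mostly apply this lemma through parity. Suppose a function is odd in one or two of the $X$ variables and even in all the others. Then some pair $(X_i,X_{i+1})$ contains exactly one of the odd variables. A half-turn of this pair reverses the sign of the function, so its mean on the corresponding circles is zero. Since $N\ge5$, the same is true for the $\theta$ variables and the pairs $(\theta_{i-1},\theta_{i+1})$.

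**Lemma 3.** *If $u\le U$ and $|R_k\Phi|,|S_k\Phi|\le M$ for all $k$, where $\Phi$ is smooth, then $|\mathbb E D\Phi|\lesssim NM\varepsilon$.*

*Proof.* Since $\mathbb E\mathcal L\Phi=0$, it suffices to bound the advection and noise terms.

The function $X_{k-1}R_k\Phi$ has zero mean on the orbits of $R_k$, because $X_{k-1}$ is constant on them. Lemma 2 bounds its average by a constant times $\delta Mu\le M\varepsilon$.

Next, $\nu_kR_k^2\Phi=R_k(\nu_kR_k\Phi)$. By (5), its average is at most $\sqrt2M\langle\nu\rangle^{1/2}\le M\sqrt{8\kappa U}\lesssim M\varepsilon$.

The terms with $S_k$ are treated in the same way. ∎

### 2.3 Response to the Forcings

We need observables that behave like $\Xi$, $\Theta$ and $\mathcal C$ but have bounded angular derivatives. Let $d(j,k)$ be the distance on the ring. For $z\in\mathbb R^N$, define

$$
n_k(z)=1+\sum_j2^{-d(j,k)}z_j^2,\qquad
p_k(z)=z_k\Big(\frac1{n_{k-1}}+\frac1{n_k}+\frac1{n_{k+1}}\Big).
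$$

The function $p_k$ is odd in $z_k$ and even in the other variables. It has the following properties:

- **(a)** $|p_k|\lesssim1$ and $z_k^2/n_k\le z_kp_k\le5$.
- **(b)** $|\partial_jp_k|\lesssim2^{-d(j,k)/2}/n_k$.
- **(c)** $\sum_k|z_i\,\partial_jp_k|\lesssim1$ whenever $d(i,j)\le2$.
- **(d)** $\sum_k\partial_kp_k\ge\sum_k1/n_k$.
- **(e)** $|\partial_kp_k-3|\lesssim n_k-1$.

To check them, note that the triangle inequality gives $n_k\ge2^{-d(j,k)}n_j$, and the same inequality for $n-1$. This proves (a). We also have

$$
\partial_jp_k=\sum_{d(i,k)\le1}\Big(\frac{\mathbf 1_{j=k}}{n_i}-\frac{2^{1-d(j,i)}z_jz_k}{n_i^2}\Big).
$$

Together with $2^{-d(j,i)}z_j^2\le n_i-1$, this gives (b) and (e). Setting $j=k$ and summing over $k$ gives at least $\sum_i(3-2)/n_i$, which is (d). Finally, (b) bounds the sum in (c) by a constant times $\sum_{d\ge0}t_d/(1+t_d^2)$, where $t_d=2^{-d/2}|z_i|$. This series is bounded uniformly in $z_i$.

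Since $\sum_j2^{-d(j,k)}\le3$, Jensen's inequality also gives

$$
\langle n-1\rangle\le3\langle z^2\rangle,\qquad
\langle1/n\rangle\ge\frac1{1+3\langle z^2\rangle}.\tag{6}
$$

**Lemma 4.** *Suppose $U\ge U_0$ and $u\le U$. For any $A,B>0$, put $x=X/A$ and $y=\theta/B$. Then*

$$
F\langle1/n(x)\rangle\lesssim\varepsilon A+\delta(F+\alpha s),\tag{7}
$$

$$
G\langle1/n(y)\rangle\lesssim\varepsilon B+\delta(G+\alpha u),\tag{8}
$$

$$
\Big|\frac{\alpha B}A\big\langle y_kp_k(y)\,\partial_kp_k(x)\big\rangle
-\frac{\alpha A}B\big\langle x_kp_k(x)\,\partial_kp_k(y)\big\rangle\Big|
\lesssim\varepsilon+\delta\frac{F+\alpha s}A+\delta\frac{G+\alpha u}B.\tag{9}
$$

*Proof.* Take

$$
\Phi_1=\sum_kp_k(x),\qquad\Phi_2=\sum_kp_k(y),\qquad\Phi_3=\sum_kp_k(x)p_k(y).
$$

By (a) and (c), the derivatives $R_j\Phi_i$, $S_j\Phi_i$, $X_j\partial_{X_j}\Phi_i$ and $\theta_j\partial_{\theta_j}\Phi_i$ are bounded by an absolute constant, whatever $A$ and $B$ are. Let $D_0$ be $D$ without its damping terms. Lemma 3 and $\varepsilon\ge1$ give $|\mathbb ED_0\Phi_i|\lesssim N\varepsilon$.

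For the first observable,

$$
D_0\Phi_1=\frac1A\sum_{j,k}(F-\alpha\theta_j)\,\partial_jp_k(x).
$$

By (d), the terms containing $F$ with $j=k$ have average at least $F\langle1/n(x)\rangle/A$. Those with $j\ne k$ are odd in $X_j$ and $X_k$. The terms containing $\alpha$ are odd in $\theta_j$.

Group these odd terms by the offset $j-k$. By Lemma 2 and (b), each group has average at most a constant times $2^{-d(j,k)/2}\delta(F+\alpha s)/A$. Summing over the offsets proves (7). The observable $\Phi_2$ gives (8) in the same way.

For the third observable,

$$
D_0\Phi_3=\frac1A\sum_{j,k}(F-\alpha\theta_j)\,\partial_jp_k(x)\,p_k(y)
+\frac1B\sum_{j,k}(G+\alpha X_j)\,p_k(x)\,\partial_jp_k(y).
$$

The terms containing $\alpha$ with $j=k$ give the left side of (9). All the others are odd. Those containing $F$ are odd in $\theta_k$, and those containing $G$ are odd in $X_k$. The remaining terms are odd in $X_j$ and $X_k$ in the first sum, and in $\theta_j$ and $\theta_k$ in the second. Lemma 2, (a) and (b) bound them by the right side of (9). ∎

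## 3 Results

**Theorem.** *There are absolute constants $C_0$ and $C_1$ such that the following holds for all $N\ge5$, $\alpha>0$ and $0<\kappa\le1$.*

*(i) If $F^{2/3}+(\alpha G)^{1/2}\ge C_1U_0/\kappa$, there is a matched steady state with $U\ge U_0$.*

*(ii) Every matched steady state with $U\ge U_0$ satisfies*

$$
\kappa^{1/3}F^{2/3}+\frac{\kappa^{1/2}}{\ell}(\alpha G)^{1/2}
\ \lesssim\ u\ \lesssim\
\kappa^{-1/3}F^{2/3}+\kappa^{-1/2}(\alpha G)^{1/2},\tag{10}
$$

$$
\frac{\kappa^{3/2}}{\ell^2}\,\frac{G+\alpha u}{\sqrt u}
\ \lesssim\ s\ \lesssim\
\kappa^{-1/2}\,\frac{G+\alpha u}{\sqrt u},\tag{11}
$$

$$
|\eta|\le\frac{\alpha}{\sqrt{2\kappa u}}.\tag{12}
$$

The proof occupies Sections 3.1–3.3. We assume $U\ge U_0$ throughout.

### 3.1 Energetics

The three terms that inject or convert energy are angular derivatives:

$$
X_k=-R_kX_{k+1},\qquad
\theta_{k+1}=S_k\theta_{k-1},\qquad
X_{k+1}\theta_{k+1}=S_k(X_{k+1}\theta_{k-1}).
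$$

Apply (5), using $\nu_k\ge\kappa U$ for the first two and $\nu_k\ge\kappa X_{k+1}^2/U$ for the third. We obtain

$$
|\langle X\rangle|\le\sqrt2\,\delta u,\qquad
|\langle\theta\rangle|\le\sqrt2\,\delta s,\qquad
|\langle X\theta\rangle|\le\sqrt2\,\delta Us.\tag{13}
$$

The potential energy budget in (4) then gives, for every steady state,

$$
s\le\sqrt2\,\delta(G+\alpha U).\tag{14}
$$

In a matched state, the kinetic energy budget gives

$$
U\le\sqrt2\,\delta(F+\alpha s)
\le\sqrt2\,\delta F+2\delta^2\alpha G+2\alpha^2\delta^2U.\tag{15}
$$

The last term is absorbed by (3). Hence $U\lesssim\delta F$ or $U\lesssim\delta^2\alpha G$, which is the upper bound in (10). The upper bound in (11) is (14). Finally, (12) follows from (13), since $|\eta|=\alpha|\langle X\theta\rangle|/(u^2+s^2)$ and $u^2+s^2\ge2us$.

### 3.2 Conversion between the Reservoirs

A large variance could come from rare, very energetic sites, which our bounded observables would not detect. The next lemma lets us exclude this.

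**Lemma 5.** *If a random field $z$ satisfies $\langle1/n(z)\rangle\le\frac12$ and $\langle z^2\rangle\le Q^2$, then $\langle z^2\rangle\ge\frac13$ and $\langle z_kp_k(z)\rangle\gtrsim1/\log(2+Q)$.*

*Proof.* The first claim follows from (6). For the second, write

$$
1-\frac1{n_k}=\sum_j\frac{2^{-d(j,k)}z_j^2}{n_k}.
$$

Each term is at most $z_j^2/n_j$, and also at most $2^{-d(j,k)}z_j^2$. Use the first bound for $d(j,k)\le m$ and the second for $d(j,k)>m$. By (a),

$$
\tfrac12\le(2m+1)\langle z_kp_k\rangle+2^{1-m}Q^2 .
$$

Choose an integer $m\lesssim\log(2+Q)$ for which the last term is at most $\frac14$. ∎

We can now show that forcing one field also excites the other.

**Lemma 6.** *Suppose $u\le U$. If $G\ge\alpha u$ and $s\le4\delta G$, then*

$$
s\gtrsim G/\varepsilon,\qquad
\alpha G\lesssim\ell^2\varepsilon^2u+\ell F/\kappa.\tag{16}
$$

*The same statement holds with $(F,u)$ and $(G,s)$ exchanged in these four inequalities.*

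*Proof.* Both $u$ and $s$ are positive, because the state has a density.

Take $B=c_1G/\varepsilon$. If the absolute constant $c_1$ is small and $C_0$ is large, (8) gives $\langle1/n(y)\rangle\le\frac12$. Also

$$
\langle y^2\rangle^{1/2}=\frac sB\le\frac4{c_1\kappa}.
$$

Lemma 5 gives $s\gtrsim B$, which is the first claim. It also gives $\langle y_kp_k(y)\rangle\ge c_2/\ell$ for an absolute constant $c_2>0$.

Next take $A=C_2\sqrt\ell\,u$. By (e) and (6), $\langle|\partial_kp_k(x)-3|\rangle\lesssim1/(C_2^2\ell)$. Since $0\le y_kp_k(y)\le5$, a large absolute constant $C_2$ ensures that

$$
\langle y_kp_k(y)\,\partial_kp_k(x)\rangle\ge c_2/\ell .
$$

The other average in (9) is bounded, by (a) and (b). Therefore

$$
\frac{\alpha B}{\ell A}\lesssim
\frac{\alpha A}B+\varepsilon+\frac{\delta F}A+\frac{\delta\alpha s}A+\frac{\delta(G+\alpha u)}B .
$$

Because $G\ge\alpha u$, the first and last terms on the right are $\lesssim\sqrt\ell\,\varepsilon$. The fourth is $\lesssim(\delta/\kappa)\,\alpha B/A$, and is absorbed by (3). What remains is

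$$
\alpha B\lesssim\ell^2\varepsilon u+\ell\delta F.
$$

Multiplying by $\varepsilon$ gives the second claim. The relations (7)–(9) are symmetric under exchange of the two fields, so the exchanged statement follows too. ∎

### 3.3 Lower Bounds and Existence of Matched States

*Velocity.* Consider any steady state with $u\le U$. Take $A=U$ in (7), so that $\langle1/n(x)\rangle\ge\frac14$ by (6). Using (14) and (3), we find

$$
F\lesssim\varepsilon U+\delta^2\alpha G.\tag{17}
$$

We claim that $\alpha G\lesssim\ell^2\varepsilon^2U$. If $G\le\alpha U$, this follows from $\alpha^2\le\varepsilon^2$. Otherwise (14) gives $s\le4\delta G$, and Lemma 6 with (17) yields

$$
\alpha G\lesssim\ell^2\varepsilon^2U+\frac\ell\kappa\,\varepsilon U+\frac{\ell\delta^2}\kappa\,\alpha G .
$$

The last term is absorbed, and $1/\kappa=\delta\varepsilon\le\varepsilon$. This proves the claim.

It follows that $\delta^2\alpha G\lesssim(\ell^2\delta/\kappa)\,\varepsilon U$, so (17) gives $F\lesssim\varepsilon U$. Since $\varepsilon^2=U/\kappa$, we have shown that

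$$
u\le U\quad\Longrightarrow\quad
U\gtrsim\kappa^{1/3}F^{2/3}+\kappa^{1/2}\ell^{-1}(\alpha G)^{1/2}.\tag{18}
$$

For a matched state, this is the lower bound in (10).

*Temperature.* Now let $u=U$. If $G\ge\alpha U$, then (14) and Lemma 6 give $s\gtrsim G/\varepsilon=\kappa\delta G$. This implies the lower bound in (11).

Suppose instead that $G<\alpha U$. We may assume $\alpha^2\delta^2\le\frac18$. Then (15) gives $U\le2\sqrt2\,\delta F$, and (14) gives $\alpha s\le8\alpha^2\delta^2F\le F$. The exchanged form of Lemma 6 applies, so

$$
\alpha F\lesssim\ell^2\varepsilon^2s+\ell G/\kappa .
$$

Since $G\lesssim\alpha\delta F$, the last term is absorbed. Hence

$$
s\gtrsim\frac{\alpha F}{\ell^2\varepsilon^2}
\gtrsim\frac{\alpha U}{\ell^2\delta\varepsilon^2}
=\frac{\kappa^2}{\ell^2}\,\delta\alpha U .
$$

This completes the proof of (ii).

*Existence.* Under the hypothesis of (i), with $C_1$ large, (18) shows that every steady state at $U=U_0$ has $u>U$. At $U_1=U_0+(F^2+G^2)^{1/2}$, every steady state has $u<U$.

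Let $I_\pm$ be the set of $U\in[U_0,U_1]$ for which some steady state has $\pm(u-U)\ge0$. These sets are nonempty and cover the interval. They are also closed. Indeed, all steady states live in one compact ball and the coefficients depend smoothly on $U$, so weak limits of steady states are steady states.

The two sets therefore intersect. At a common point, a convex combination of two steady states has $u^2=U^2$. This proves (i). ∎

### 3.4 Scaling Laws for Strong Forcings

Fix $\kappa$, set $\alpha=1$, and let $F+G\to\infty$. Write $\asymp$ for two-sided bounds whose constants depend only on $\kappa$. The theorem gives

$$
\frac{\bar K}N\asymp F^{4/3}+G,\qquad
\frac{\bar P}N\asymp
\begin{cases}
F^{2/3}, & G\le F^{2/3},\\
G^2F^{-2/3}, & F^{2/3}\le G\le F^{4/3},\\
G^{3/2}, & G\ge F^{4/3}.
\end{cases}\tag{19}
$$

Combining this with (4) and (13), we obtain the following values per gridpoint for the three experiments of [3]:

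1. $G=0$: $\quad\bar K,\bar E\asymp F^{4/3}$, $\quad\bar\Xi\asymp F^{1/3}$, $\quad\bar P=-\bar{\mathcal C}/2\asymp F^{2/3}$.
2. $F=G$: $\quad\bar K,\bar P,\bar E\asymp F^{4/3}$, $\quad\bar\Xi,\bar\Theta\asymp F^{1/3}$.
3. $F=0$: $\quad\bar P,\bar E\asymp G^{3/2}$, $\quad\bar\Theta\asymp G^{1/2}$, $\quad\bar K=\bar{\mathcal C}/2\asymp G$.

The efficiency satisfies $-\eta\asymp F^{-2/3}$ in the first case and $\eta\asymp G^{-1/2}$ in the third. By (12), it tends to zero for every ratio of the forcings.

These exponents agree with those fitted in [3], except that the first case has $2/3$ in place of $0.71$. The theorem does not decide whether this difference comes from the finite range of the simulations or from the noise.

Equation (19) also explains the dominance of the kinetic channel. Thermal forcing changes the order of the velocity only when $G$ exceeds $F^{4/3}$, so the line $F=G$ lies well inside the mechanically controlled region. On that line, (13) bounds the conversion per gridpoint by $O(F)$, while the dissipation is of order $F^{4/3}$.

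The dependence on $\kappa$ in the theorem is polynomial. The exponents are therefore unchanged if $\kappa\to0$ more slowly than any power of $1/(F+G)$.

The $X$-dependent part of (2) was used only for the last inequality in (13). The $4/3$ law holds without it, that is, with $\nu_k=\kappa U$, whenever $G\le F$. In that case, adding the two budgets in (4) gives $(u^2+s^2)^{1/2}\le2\delta F$, and (7) with $A=U$ gives $F\lesssim\varepsilon U$. The same two steps apply to the L96 model, with $\theta$ omitted. In both cases, matched states with $U\ge U_0$ satisfy

$$
\kappa^{2/3}F^{4/3}\lesssim\bar K/N\lesssim\kappa^{-2/3}F^{4/3}.
$$

## 4 Conclusions

We have proved scaling laws for both energy reservoirs of the Vissio–Lucarini model under weak stochastic advection. They hold for all strong forcings, with constants independent of the size of the lattice.

The exponents come from the entropy budget. Phase space contracts at a fixed rate while the flow becomes faster. The mean velocity, the mean temperature and the correlation between the two fields are then at most a fraction of order $u^{-1/2}$ of their natural sizes. The lower bounds show that the resulting estimates of the energies are sharp at fixed $\kappa$.

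The result falls short of a proof for the deterministic equations (1), because the constants degenerate as $\kappa\to0$. Bounds uniform in $\kappa$ would presumably require information on the mixing of the inviscid flow.

Three smaller quantities fitted in [3] are only bounded from above. Per gridpoint, (13) gives $\bar\Theta=O(1)$ for $G=0$, $\bar{\mathcal C}=O(F)$ for $F=G$, and $\bar\Xi=O(G^{1/4})$ for $F=0$. We have not determined the sign of the conversion at $F=G$, or treated the Lyapunov exponents. Extending the method to the two-level model of [3] is a natural next step.

## Appendix A: Smoothness of Steady States

A steady state solves, in the sense of distributions,

$$
\Big[\sum_k\big((\sqrt{\nu_k}R_k)^2+(\sqrt{\nu_k}S_k)^2\big)-V+2N\Big]\rho=0 .
$$

Hörmander's theorem [11] states that such a solution is smooth if the vector fields in the operator and their iterated brackets span the tangent space at every point.

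The combinations of these brackets with smooth coefficients form a Lie algebra $\mathfrak g$. Since $\nu_k>0$, it contains every $R_k$ and $S_k$, and hence also $D$. We show that it contains all constant fields, writing fields as pairs of $X$ and $\theta$ components.

The $R_k$ generate the fields $(MX,0)$ for all skew matrices $M$. Take $M$ to be the matrix of one $S_k$. Then $(MX,M\theta)\in\mathfrak g$, and this field commutes with the linear part of $D$. Its bracket with $D$ is, up to sign, the constant field $(FM\mathbf1,GM\mathbf1)$, where $\mathbf 1=(1,\dots,1)$. This field is nonzero.

The bracket of a constant field $(v,w)$ with $D$ is $(-v-\alpha w,\ \alpha v-w)$. Since $\alpha>0$, it follows that $\mathfrak g$ contains a constant field with $v\ne0$. Repeated brackets with the fields $(MX,0)$ then give all fields $(v',0)$. One more bracket with $D$ gives all fields $(0,w')$.

For the L96 model, the bracket of $MX$ with $D$ is $\pm FM\mathbf1$, and the same argument applies.
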